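\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.8em}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathfrak m}

\title{Timelike Ricci bounds and Orlicz-type Lorentzian transport:\\
a short proof by switching geodesics}
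\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohanyan and S\'alamo Candal showed that timelike Ricci lower bounds on a globally hyperbolic spacetime are equivalent to convexity of the relative entropy along the geodesics of the Orlicz-type transport problem with cost $u\circ\ell$. We give a short, self-contained proof. It rests on one inequality, obtained by letting finitely many transport geodesics exchange their final segments. Cycles of length two give uniqueness and Lipschitz regularity of the transport, and long cycles give the symmetry needed in the Riccati argument. The proof uses no regularity theory for Kantorovich potentials, no analysis of the cut locus and no form of Alexandrov's theorem. It applies equally to measures without compact support, for which one of the original hypotheses turns out to be unnecessary.
\end{abstract}

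\tableofcontents

\section{Introduction}

McCann \cite{McCann} and Mondino--Suhr \cite{MS} discovered that timelike Ricci curvature bounds can be read off from the behaviour of entropy under optimal transport. Their costs are powers of the time separation $\ell$. Ohanyan--S\'alamo Candal \cite{OS} replaced the power by a general concave function, and the purpose of this article is to give a simpler proof of their theorem. We first recall the setting.

\begin{Definition}[Admissible function]
We call $u\in C^2((0,\infty))$ \emph{admissible} if $u'>0$, $u''<0$ and $u'$ has range $(0,\infty)$. We put $u(0):=\lim_{r\downarrow0}u(r)$, $u(-\infty):=-\infty$ and $u_\lambda(r):=u(r/\lambda)$ for $\lambda>0$.
\end{Definition}

Let $\Pi^{u_\lambda}_\leq(\mu,\nu)$ be the set of couplings of $\mu,\nu\in\mathcal P(M)$ for which the negative part of $u_\lambda\circ\ell$ is integrable. If $\mu$ and $\nu$ have a causal coupling, set
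\[
\ell_u(\mu,\nu):=\sup\bigg(\{0\}\cup\Big\{\lambda>0:\sup_{\pi\in\Pi^{u_\lambda}_\leq(\mu,\nu)}\int u_\lambda\circ\ell\,d\pi\geq u(1)\Big\}\bigg),
\]
and set $\ell_u(\mu,\nu):=-\infty$ otherwise. When $\lambda=\ell_u(\mu,\nu)\in(0,\infty)$, a coupling is \emph{optimal} if it attains the inner supremum and this supremum is at least $u(1)$. A \emph{$u$-geodesic} is a curve $(\mu_s)_{s\in[0,1]}$ with $\ell_u(\mu_s,\mu_t)=(t-s)\,\ell_u(\mu_0,\mu_1)\in(0,\infty)$ for all $s<t$.

A compactly supported pair $(\mu,\nu)$ is \emph{$u$-separated} if there are $\lambda>0$, a coupling $\pi$, and lower semicontinuous functions $\varphi$ on $\supp\mu$ and $\psi$ on $\supp\nu$, with values in $\R\cup\{+\infty\}$, such that
\begin{equation}\label{eq:sep}
\begin{gathered}
u_\lambda\circ\ell\leq\varphi\oplus\psi\ \text{ on }\supp\mu\times\supp\nu,\qquad \int\varphi\,d\mu+\int\psi\,d\nu=u(1),\\
\supp\pi\subseteq S:=\{u_\lambda\circ\ell=\varphi\oplus\psi\}\subseteq\{\ell>0\}.
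\end{gathered}
\end{equation}

Fix $V\in C^2(M)$ and $N\in[n,\infty]$, with $V=0$ if $N=n$, and let $\m:=e^{-V}\mathrm{vol}_g$. The Bakry--\'Emery tensor and the relative entropy are
\[
\Ric^{(N,V)}:=\Ric+\Hess V-\frac{dV\otimes dV}{N-n},\qquad E_V(\rho\,\m):=\int\rho\log\rho\,d\m .
\]
The fraction is omitted if $N\in\{n,\infty\}$, and $E_V:=-\infty$ if the negative part of the integrand is not integrable. Infinite entropies are handled as in \cite{McCann,OS}. A function $e:[0,1]\to[-\infty,\infty]$ is \emph{$(\kappa,N)$-convex} if it is upper semicontinuous, $\{e<\infty\}$ is an interval with interior $I$, and either $e=-\infty$ on $I$, or else $e>-\infty$ everywhere, $e$ is semiconvex on $I$, and
\[
e''-\tfrac1N(e')^2\geq\kappa\qquad\text{in the sense of distributions on }I.
\]

\begin{Theorem}[Timelike Ricci bounds and entropic convexity, {\cite[Thm.\ 1.2]{OS}}]\label{thm:main}
Let $(M,g)$ be a globally hyperbolic spacetime, $u$ admissible and $K\in\R$.
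\begin{enumerate}
\item Suppose that $\Ric^{(N,V)}(v,v)\geq Kg(v,v)$ for all timelike $v$. Every $u$-separated pair $(\mu_0,\mu_1)\in\mathcal P^{ac}_c(M)^2$ has a unique optimal coupling $\pi$ and is joined by a unique $u$-geodesic $(\mu_s)$. The function $e(s):=E_V(\mu_s)$ does not take the value $-\infty$ and is $(K\|\ell\|^2_{L^2(\pi)},N)$-convex. If $K\geq0$, it is $(K\ell_u(\mu_0,\mu_1)^2,N)$-convex.
\item Suppose that $\Ric^{(N,V)}(v,v)<Kg(v,v)$ for a timelike $v\in T_{\bar x}M$. Every neighbourhood of $\bar x$ contains the supports of a $u$-separated pair $(\mu_0,\mu_1)\in\mathcal P^{ac}_c(M)^2$ with $\supp\mu_0\times\supp\mu_1\subseteq\{\ell>0\}$, along whose $u$-geodesic $e\in C^2([0,1])$ and
\[
e''-\tfrac1N(e')^2<K\ell_u(\mu_0,\mu_1)^2\qquad\text{on }[0,1].
\]
\end{enumerate}
\end{Theorem}

The minus sign in $\Ric^{(N,V)}$, the square on $\|\ell\|_{L^2(\pi)}$ and the word ``timelike'' in (ii) follow Section 3 of \cite{OS}; the introduction there has misprints at these places. Our argument also proves the second main result of that paper.

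\begin{Theorem}[Weak convexity without $u$-separation, cf.\ {\cite[Thm.\ 1.3]{OS}}]\label{thm:weak}
Let $(M,g)$ be globally hyperbolic, $u$ admissible, $V$ bounded and $K\geq0$, and suppose that $\Ric^{(N,V)}(v,v)\geq Kg(v,v)$ for all timelike $v$. Let $\mu_0,\mu_1\in\mathcal P^{ac}(M)$ satisfy $\lambda:=\ell_u(\mu_0,\mu_1)\in(0,\infty)$ and have an optimal coupling $\pi$ which is concentrated on $\{\ell>0\}$ and satisfies $\int u_\lambda\circ\ell\,d\pi=u(1)$. Then $s\mapsto E_V(\mu_s)$ is $(K\lambda^2,N)$-convex along some $u$-geodesic from $\mu_0$ to $\mu_1$.
\end{Theorem}

In \cite{OS} it is also assumed that $u_\lambda\circ\ell\leq a\oplus b$ for integrable, lower semicontinuous $a$ and $b$. We do not need this, nor do we use the condition on the range of $u'$.

The proof in \cite{OS} adapts that of McCann, which goes back to Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS}. It establishes semiconvexity of the cost and of the potentials, avoids the cut locus by Alexandrov's theorem, imports the Monge--Mather estimate, and propagates $u$-separation to intermediate times. A further decomposition and limiting argument treats non-compact supports. We replace these steps by the \emph{switching inequality} of Proposition \ref{prop:switch}, which follows from cyclical monotonicity and the first variation formula. For two geodesics it shows that velocity is a Lipschitz function of position at interior times, and is almost everywhere determined by position at the endpoints. For many geodesics, arranged around a small ellipse, it shows that the Riccati operator is self-adjoint with respect to a Euclidean inner product. The area formula and the usual Jacobi field computation then give convexity along almost every geodesic, and it only remains to integrate.

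Several ingredients have a history. The Lipschitz estimate is Mather's shortening lemma \cite{Mather}. It entered optimal transport, together with the parametrisation from an intermediate time, through Bernard--Buffoni \cite{BB}; see also \cite{FF}, \cite[Ch.\ 8]{Villani} and, for spacetimes, \cite{Suhr,McCann}. McCann--Pass--Warren \cite{MPW} obtained rectifiability and the Jacobian equation from monotonicity rather than from potentials, and ours is closest in spirit to their approach. The symmetry of cyclically monotone linear maps is classical \cite[\S24]{Rock}. In recent Lorentzian work, Metsch \cite{Metsch1,Metsch2} constructs $C^{1,1}_{loc}$ potentials at intermediate times, and Ketterer--Metsch--Ohanyan--Zanardini \cite{KMOZ} treat $k$-Ricci bounds using potentials and Whitney approximation. Assouline--Manini \cite{AM} use a needle decomposition for an $L^1$-type cost. The proof below uses none of the results of these papers or of \cite{OS}.

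Section \ref{sec:OT} describes the transport without reference to curvature. Section \ref{sec:Ric} proves the two theorems.

\subsection{Notation \& conventions}

The spacetime $(M,g)$ is smooth and globally hyperbolic, of dimension $n$ and signature $(+,-,\dots,-)$. The time separation $\ell(x,y)$ equals $-\infty$ unless $x\leq y$. We write $|v|:=\sqrt{g(v,v)}$ for timelike $v$, and use $\|\cdot\|$ and a dot for the Euclidean norm and pairing in a chart. The decorations in $\mathcal P^{ac}_c(M)$ stand for absolute continuity and compact support. Indices in a cycle of length $k$ are taken modulo $k$. A \emph{maximiser} is a future-directed timelike geodesic $\gamma:[0,1]\to M$ with $|\dot\gamma|=\ell(\gamma_0,\gamma_1)$, and $\ev_t(\gamma):=\gamma_t$.

We use the following textbook facts \cite{BEE,ONeill}.
\begin{enumerate}[label=(L\arabic*)]
\item The function $\ell<\infty$ is upper semicontinuous, is continuous on the open set $\{\ell>0\}$, and satisfies the reverse triangle inequality. If $A,A'$ are compact, so is $J^+(A)\cap J^-(A')$.
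\item If $\ell(x,y)>0$, some maximiser joins $x$ to $y$. If in addition $\ell(x,z)=t\ell(x,y)$ and $\ell(z,y)=(1-t)\ell(x,y)$ with $0<t<1$, then $z=\gamma_t$ for one such maximiser, because a timelike curve of maximal length has no corners.
\item Every point has arbitrarily small neighbourhoods $U$ such that the branch of $\exp_x^{-1}y$ vanishing on the diagonal is smooth on $U\times U$, and $\ell(x,y)=|\exp_x^{-1}y|$ whenever this vector is future timelike.
\end{enumerate}
From measure theory we use the gluing of couplings with a common marginal, the weak compactness of the set of couplings \cite{Villani}, and the following three results \cite{EG}. Almost every point of a measurable set is a density point. Lipschitz maps between Euclidean spaces extend from arbitrary subsets and are differentiable almost everywhere. A locally Lipschitz map $T$ from an open subset of $M$ to $M$, with Jacobian $J$ relative to $\m$, satisfies the area formula $\int fJ\,d\m=\int\sum_{z\in T^{-1}(y)}f(z)\,d\m(y)$ for Borel $f\geq0$.

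\section{Orlicz-type optimal transport by switching geodesics}\label{sec:OT}

In the first three subsections we work with the cost $c:=u\circ\ell$. The results will then be applied with $u_\lambda$ in place of $u$.

\subsection{The Lagrangian and monotone sets}

For future timelike $v$ let $L(v):=u(|v|)$ and $\theta:=g(v,\cdot)/|v|$. The first fibre derivative of $L$ and the negative of the second are
\[
P(v)=u'(|v|)\,\theta,\qquad G_v=\frac{u'(|v|)}{|v|}\,(\theta\otimes\theta-g)-u''(|v|)\,\theta\otimes\theta .
\]
Splitting off $v$ from $v^\perp$ shows that $G_v$ is positive definite. The \emph{momentum} $P$ is injective, since $u'$ is. Hence $P$ is a $C^1$-diffeomorphism onto an open subset of $T^*M$. It commutes with parallel transport, so covariant derivatives satisfy
\begin{equation}\label{eq:dP}
\nabla\big(P(v)\big)=-G_v(\nabla v,\cdot).
\end{equation}
By Jensen's inequality, every piecewise smooth future timelike curve $\sigma:[0,1]\to M$ satisfies
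\begin{equation}\label{eq:action}
\mathcal A(\sigma):=\int L(\dot\sigma)\,dt\leq c(\sigma_0,\sigma_1),
\end{equation}
with equality for maximisers.

\begin{Definition}[Monotone set]
A relatively closed set $S\subseteq\{\ell>0\}$ is \emph{$u$-monotone} if
\[
\sum_{i=1}^kc(x_i,y_{i+1})\leq\sum_{i=1}^kc(x_i,y_i)
\]
whenever $(x_i,y_i)\in S$ and $\ell(x_i,y_{i+1})>0$ for all $i$.
\end{Definition}

Fix such a set $S$, and let $\Gamma$ be the set of \emph{all} maximisers $\gamma$ with $(\gamma_0,\gamma_1)\in S$. The map $\gamma\mapsto\dot\gamma_0$ identifies $\Gamma$ with a closed subset of the open set of future timelike vectors on which $\exp$ is defined. In particular, $\Gamma$ is $\sigma$-compact.

\subsection{The switching inequality}

\begin{Proposition}[Switching inequality]\label{prop:switch}
Let $s\in[0,1)$, and let $\Gamma'\subseteq\Gamma$ be compact, with $\ev_s(\Gamma')$ contained in a chart. There are $C,\varepsilon>0$ with the following property. Take any number of geodesics $\gamma^1,\dots,\gamma^k\in\Gamma'$, and write $x_i:=\gamma^i_s$ and $P_i:=P(\dot\gamma^i_s)$ in the chart. Let $z_i$ lie within distance $\varepsilon$ of both $x_i$ and $x_{i+1}$, with $z_i=x_i$ if $s=0$. Then
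\begin{equation}\label{eq:switch}
\sum_i\big[P_i\cdot(z_i-x_i)-P_{i+1}\cdot(z_i-x_{i+1})\big]\leq C\sum_i\big[\|z_i-x_i\|^2+\|z_i-x_{i+1}\|^2\big].
\end{equation}
\end{Proposition}

\begin{proof}
Choose $\delta\in(0,1-s)$, with $\delta<s$ if $s>0$, so that every $\gamma\in\Gamma'$ stays in the chart for $|t-s|\leq\delta$. For $w\in\R^n$ define
\[
\gamma[w]_t:=\gamma_t+\big(1-|t-s|/\delta\big)\,w\qquad\text{for }|t-s|\leq\delta,
\]
and $\gamma[w]_t:=\gamma_t$ at all other times. By compactness there is $\varepsilon>0$ such that, for $\gamma\in\Gamma'$ and $\|w\|\leq\varepsilon$, the velocities of these curves lie in a fixed compact set of future timelike vectors. Their actions on $[0,s]$ and $[s,1]$ are therefore $C^2$ in $w$, with uniformly bounded second derivatives. Since $\gamma$ is a geodesic, the first variation consists of the boundary term alone. Thus
\begin{align*}
\mathcal A(\gamma[w]|_{[0,s]})&\geq\mathcal A(\gamma|_{[0,s]})+P(\dot\gamma_s)\cdot w-C\|w\|^2,\\
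\mathcal A(\gamma[w]|_{[s,1]})&\geq\mathcal A(\gamma|_{[s,1]})-P(\dot\gamma_s)\cdot w-C\|w\|^2,
\end{align*}
where for $s=0$ the first line is asserted only for $w=0$.

Let $\sigma^i$ follow $\gamma^i[z_i-x_i]$ on $[0,s]$ and $\gamma^{i+1}[z_i-x_{i+1}]$ on $[s,1]$. This is a timelike curve from $\gamma^i_0$ through $z_i$ to $\gamma^{i+1}_1$. By \eqref{eq:action} and monotonicity,
\[
\sum_i\mathcal A(\sigma^i)\leq\sum_ic(\gamma^i_0,\gamma^{i+1}_1)\leq\sum_ic(\gamma^i_0,\gamma^i_1)=\sum_i\mathcal A(\gamma^i).
\]
Inserting the two expansions on the left gives \eqref{eq:switch}.
\end{proof}

\begin{Corollary}[Position determines velocity]\label{cor:graph}
\leavevmode
\begin{enumerate}
\item For $s\in(0,1)$ the map $\ev_s$ is injective on $\Gamma$. For $\Gamma'$ as above, $P(\dot\gamma_s)$ and $\dot\gamma_s$ are Lipschitz functions of $\gamma_s\in\ev_s(\Gamma')$.
\item For $s\in\{0,1\}$ there is a Borel null set $\mathcal N_s$ such that each point outside $\mathcal N_s$ equals $\gamma_s$ for at most one $\gamma\in\Gamma$.
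\end{enumerate}
\end{Corollary}

\begin{proof}
For $k=2$ the left side of \eqref{eq:switch} is $(P_1-P_2)\cdot(z_1-z_2)$.

(i) Suppose that $\|x_1-x_2\|<r\leq\varepsilon/2$. Taking $z_2=x_1$ and $z_1=x_1+w$ with $\|w\|=r$ gives $(P_1-P_2)\cdot w\leq6Cr^2$. We maximise over $w$ and let $r\downarrow\|x_1-x_2\|$ to get
\begin{equation}\label{eq:lip}
\|P_1-P_2\|\leq6C\|x_1-x_2\|\qquad\text{whenever }\|x_1-x_2\|<\varepsilon/2 .
\end{equation}
The momenta of $\Gamma'$ form a compact set, on which $P^{-1}$ is Lipschitz, so both Lipschitz claims follow. For injectivity, let $\Gamma'$ consist of two geodesics which meet at time $s$.

(ii) Reversing time if necessary, let $s=0$. Then \eqref{eq:switch} reads
\[
(P_1-P_2)\cdot(x_1-x_2)\leq2C\|x_1-x_2\|^2\qquad\text{whenever }\|x_1-x_2\|\leq\varepsilon .
\]
On each line parallel to the $j$-th axis, the multivalued function $P^j-2Cx^j$ defined by $\Gamma'$ is therefore locally nonincreasing. It is thus single-valued except at countably many points of the line. The set of all $x$ at which $P^j$ takes two values is $\sigma$-compact, and it is null by Fubini's theorem. Since $\Gamma$ is $\sigma$-compact, countably many sets $\Gamma'$ suffice to contain every pair of geodesics with a common initial point. Let $\mathcal N_0$ be the union of the resulting null sets.
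\end{proof}

\subsection{The Jacobian of the transport}

We label geodesics by their midpoints. For $z\in Z:=\ev_{1/2}(\Gamma)$ let $\gamma^z\in\Gamma$ be the geodesic with midpoint $z$, and put $T_t(z):=\gamma^z_t$. Cover $\Gamma$ by compact sets $\Gamma_1,\Gamma_2,\dots$ such that each $Z_m:=\ev_{1/2}(\Gamma_m)$ lies in a chart. By Corollary \ref{cor:graph}(i), the field $z\mapsto\dot\gamma^z_{1/2}$ on $Z_m$ has a Lipschitz extension $X_m$. Hence $T_t|_{Z_m}$ extends to the Lipschitz map $\exp((t-\frac12)X_m)$ near $Z_m$.

Given $z\in Z$, let $m$ be the first index with $z\in Z_m$. Call $z$ \emph{regular} if it is a density point of $Z_m$ and $X_m$ is differentiable at $z$. Almost every point of $Z$ is regular. At a regular point, $\exp((t-\frac12)X_m)$ has a derivative $A_t$ for every $t\in[0,1]$. By the chain rule, $t\mapsto A_tw$ is the Jacobi field along $\gamma^z$ which has value $w$ and covariant derivative $\nabla_wX_m$ at time $\frac12$. The Jacobian of $T_t$ relative to $\m$ is
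\[
J_t(z)=|\det A_t|\,e^{V(z)-V(\gamma^z_t)},
\]
where the determinant is taken in a parallel frame.

\begin{Proposition}[Invertibility and symmetry]\label{prop:sym}
Let $z$ be regular and $t\in(0,1)$. Then $A_t$ is invertible, and $B_t:=A_t'A_t^{-1}$ is self-adjoint for the inner product $G:=G_{\dot\gamma^z_t}$. In particular, $\Tr B_t^2\geq\frac1n(\Tr B_t)^2$.
\end{Proposition}

\begin{proof}
Use normal coordinates centred at $\gamma^z_t$. Let $\Gamma'$ consist of those geodesics in $\Gamma_m$ which at time $t$ lie in a small closed ball about the origin. Let $w\in T_zM$. As $z$ is a density point, there are points $z+rw+o(r)\in Z_m$ for $r\downarrow0$. Their geodesics belong to $\Gamma'$ for small $r$. The Christoffel symbols vanish at the origin, so by \eqref{eq:dP} these geodesics have, at time $t$, position and momentum
\begin{equation}\label{eq:blow}
rA_tw+o(r)\qquad\text{and}\qquad P(\dot\gamma^z_t)-r\,G(A_t'w,\cdot)+o(r).
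\end{equation}
Comparing with $\gamma^z$ by means of \eqref{eq:lip}, we see that $A_tw=0$ implies $A_t'w=0$. In that case the Jacobi field vanishes identically and $w=0$. Thus $A_t$ is invertible.

Next choose $z_i=x_{i+1}$ in \eqref{eq:switch}, which gives
\[
\sum_iP_i\cdot(x_{i+1}-x_i)\leq C\sum_i\|x_{i+1}-x_i\|^2 .
\]
Given vectors $\xi_1,\dots,\xi_k$ at $\gamma^z_t$, apply this to the geodesics \eqref{eq:blow} with $w=A_t^{-1}\xi_i$. The contribution of the constant $P(\dot\gamma^z_t)$ telescopes to zero. Dividing by $r^2$ and letting $r\downarrow0$, we find
\[
-\sum_iG(B_t\xi_i,\xi_{i+1}-\xi_i)\leq C\sum_i\|\xi_{i+1}-\xi_i\|^2 .
\]
Now fix $\xi,\zeta$, and let the $\xi_i$ be the points of the loop $\alpha\mapsto\xi\cos\alpha+\zeta\sin\alpha$ at $k$ equally spaced angles. The constant $C$ does not depend on $k$, so the right side is $O(1/k)$. The left side is a Riemann sum, and it converges to a positive multiple of $G(B_t\zeta,\xi)-G(B_t\xi,\zeta)$. This difference is therefore nonpositive, and exchanging $\xi$ and $\zeta$ shows that it vanishes.

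Since $G$ is positive definite, $B_t$ has real eigenvalues. The trace inequality is then Cauchy--Schwarz.
\end{proof}

\begin{Proposition}[Transport maps and densities]\label{prop:dens}
Let $\pi$ be a coupling of $\mu_0,\mu_1\in\mathcal P^{ac}(M)$ which is concentrated on $S$.
\begin{enumerate}
\item For $\mu_0$-a.e.\ $x$ there is exactly one geodesic $t\mapsto F_t(x)$ in $\Gamma$ starting at $x$. It depends measurably on $x$, and $\pi=(\mathrm{id}\times F_1)_\#\mu_0$.
\item The measures $\mu_t:=(F_t)_\#\mu_0$ have densities $\rho_t$ with respect to $\m$. There is a set $Z_*$ of regular points, of full $\mu_{1/2}$-measure, such that
\begin{equation}\label{eq:MA}
\rho_t(T_t(z))\,J_t(z)=\rho_{1/2}(z)\in(0,\infty)\qquad\text{for all }z\in Z_*,\ t\in[0,1].
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) For $\pi$-a.e.\ $(x,y)$ we have $(x,y)\in S$ and $x\notin\mathcal N_0$. By (L2), some geodesic in $\Gamma$ joins $x$ to $y$, and no other one starts at $x$. The inverse of $\ev_0$ is Borel on $\ev_0(\Gamma)\setminus\mathcal N_0$, because $\ev_0$ maps closed subsets of $\Gamma$ to $\sigma$-compact sets.

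(ii) Note that $\mu_t=(T_t)_\#\mu_{1/2}$. If $E\subseteq Z$ is null, so is $T_0(E)$, and therefore $\mu_{1/2}(E)\leq\mu_0(T_0(E))=0$. So $\mu_{1/2}$ has a density $\rho_{1/2}$, and $\mu_{1/2}$-a.e.\ point is regular.

For $t\in\{0,1\}$ the set $T_t(\{J_t=0\})\cup\mathcal N_t$ is null by the area formula, and hence $\mu_t$-negligible. We may thus choose a $\sigma$-compact set $Z_*$ of regular points, of full $\mu_{1/2}$-measure, on which $0<\rho_{1/2}<\infty$, the maps $T_0,T_1$ are injective, and $J_0,J_1>0$. For $t\in(0,1)$, the map $T_t$ is injective and $J_t>0$ on $Z_*$ by Corollary \ref{cor:graph}(i) and Proposition \ref{prop:sym}. Define $\rho_t$ by \eqref{eq:MA} on $T_t(Z_*)$, and as zero elsewhere. The area formula, applied on each piece $Z_*\cap Z_m\setminus\bigcup_{j<m}Z_j$, gives
\[
\int f\rho_t\,d\m=\int_{Z_*}(f\circ T_t)\,\rho_{1/2}\,d\m=\int f\,d\mu_t\qquad\text{for all Borel }f\geq0.\qedhere
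\]
\end{proof}

\subsection{Optimal couplings and \texorpdfstring{$u$}{u}-geodesics}

We now connect the above with $\ell_u$. The arguments in this subsection are the customary ones, cf.\ \cite{EM,GM,McCann,OS}. For $x\leq z\leq y$ and $a,b>0$, the reverse triangle inequality and the concavity of $u$ give
\begin{equation}\label{eq:conc}
u_{a+b}(\ell(x,y))\geq\frac a{a+b}\,u_a(\ell(x,z))+\frac b{a+b}\,u_b(\ell(z,y)).
\end{equation}
Since $u$ is strictly increasing and strictly concave, equality with finite values forces $\ell(x,z)/a=\ell(z,y)/b=\ell(x,y)/(a+b)$.

\begin{Lemma}[Gluing and attainment]\label{lem:glue}
\leavevmode
\begin{enumerate}
\item We have $\ell_u(\mu,\mu'')\geq\ell_u(\mu,\mu')+\ell_u(\mu',\mu'')$ whenever both summands are positive.
\item If $\mu,\nu$ have compact support and $\lambda:=\ell_u(\mu,\nu)>0$, then $\lambda<\infty$ and some coupling $\pi$ satisfies $\int u_\lambda\circ\ell\,d\pi\geq u(1)$.
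\end{enumerate}
\end{Lemma}

\begin{proof}
As $u_a\circ\ell$ is nonincreasing in $a$, for $0<a<\ell_u(\mu,\nu)$ and $\varepsilon>0$ there is $\pi\in\Pi^{u_a}_\leq(\mu,\nu)$ with $\int u_a\circ\ell\,d\pi\geq u(1)-\varepsilon$.

(i) Take such couplings for $a<\ell_u(\mu,\mu')$ and $b<\ell_u(\mu',\mu'')$, glue them, and integrate \eqref{eq:conc}. Letting $\varepsilon\downarrow0$ gives $\ell_u(\mu,\mu'')\geq a+b$.

(ii) Clearly $\lambda$ is at most the maximum of $\ell$ on the product of the supports. Take such couplings for $a_j\uparrow\lambda$ and $\varepsilon_j\downarrow0$, and let $\pi$ be a weak limit point. For $a<\lambda$, the function $u_a\circ\ell$ is upper semicontinuous and bounded above on that product, so $\int u_a\circ\ell\,d\pi\geq u(1)$. Let $a\uparrow\lambda$ and use monotone convergence.
\end{proof}

\begin{Proposition}[Existence of $u$-geodesics]\label{prop:exist}
Let $\mu_0,\mu_1\in\mathcal P^{ac}(M)$ and $\lambda:=\ell_u(\mu_0,\mu_1)\in(0,\infty)$. Let $\pi$ be an optimal coupling, concentrated on $\{\ell>0\}$, with $\int u_\lambda\circ\ell\,d\pi=u(1)$. Then $\supp\pi\cap\{\ell>0\}$ is $u_\lambda$-monotone, the curve $(\mu_t)$ of Proposition \ref{prop:dens} is a $u$-geodesic, and $\lambda\leq\|\ell\|_{L^2(\pi)}$.
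\end{Proposition}

\begin{proof}
Suppose that monotonicity fails for points $(x_i,y_i)$. By continuity it fails, with a fixed margin, for all choices of points in small compact neighbourhoods $U_i\times U_i'$ of $(x_i,y_i)$. We may assume that $U_i\times U_i'$ and $U_i\times U_{i+1}'$ lie in $\{\ell>0\}$. Let $\pi_i$ be the normalised restriction of $\pi$ to $U_i\times U_i'$, with marginals $\alpha_i$ and $\beta_i$. For small $\varepsilon>0$, the measure $\pi+\varepsilon\sum_i(\alpha_i\times\beta_{i+1}-\pi_i)$ belongs to $\Pi^{u_\lambda}_\leq(\mu_0,\mu_1)$ and gives $u_\lambda\circ\ell$ a larger integral. This contradicts optimality.

For $s<t$, the integral of $u_{(t-s)\lambda}\circ\ell$ against $(F_s\times F_t)_\#\mu_0$ is $u(1)$. Hence $\ell_u(\mu_s,\mu_t)\geq(t-s)\lambda$. Strict inequality for some $s<t$ would give $\ell_u(\mu_0,\mu_1)>\lambda$ by Lemma \ref{lem:glue}(i), so $(\mu_t)$ is a $u$-geodesic. Finally, if $\ell\in L^1(\pi)$, Jensen's inequality gives $u(1)\leq u(\|\ell\|_{L^1(\pi)}/\lambda)$. In any case, $\lambda\leq\|\ell\|_{L^1(\pi)}\leq\|\ell\|_{L^2(\pi)}$.
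\end{proof}

\begin{Proposition}[Uniqueness under $u$-separation]\label{prop:unique}
Let $(\mu_0,\mu_1)\in\mathcal P^{ac}_c(M)^2$ be $u$-separated, with $\lambda,\pi,S$ as in \eqref{eq:sep}. Then $S$ is compact and $u_\lambda$-monotone, $\ell_u(\mu_0,\mu_1)=\lambda$, and $\pi$ is the only optimal coupling. It satisfies $\int u_\lambda\circ\ell\,d\pi=u(1)$, and $\mu_t=(F_t)_\#\mu_0$ is the only $u$-geodesic from $\mu_0$ to $\mu_1$.
\end{Proposition}

\begin{proof}
The set $S=\{\varphi\oplus\psi\leq u_\lambda\circ\ell\}$ is closed by semicontinuity, and summing \eqref{eq:sep} over a cycle shows that it is $u_\lambda$-monotone. The functions $\varphi,\psi$ are bounded below, hence integrable. So every coupling $\pi'$ satisfies
\begin{equation}\label{eq:dual}
\int u_\lambda\circ\ell\,d\pi'\leq u(1),\quad\text{with equality if and only if }\pi'(S)=1 .
\end{equation}
Taking $\pi'=\pi$ shows that $\lambda':=\ell_u(\mu_0,\mu_1)\geq\lambda$. Lemma \ref{lem:glue}(ii) gives a coupling $\pi'$ with
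\[
u(1)\leq\int u_{\lambda'}\circ\ell\,d\pi'\leq\int u_\lambda\circ\ell\,d\pi'\leq u(1).
\]
Thus $\pi'$ is concentrated on $S\subseteq\{\ell>0\}$, and equality in the middle forces $\lambda'=\lambda$. By \eqref{eq:dual}, the optimal couplings are those concentrated on $S$. By Proposition \ref{prop:dens}(i), they all equal $(\mathrm{id}\times F_1)_\#\mu_0$.

The curve $(\mu_t)$ is a $u$-geodesic by Proposition \ref{prop:exist}. Let $(\nu_t)$ be any $u$-geodesic with the same endpoints, and fix $t\in(0,1)$. The measure $\nu_t$ is concentrated on the compact set $J^+(\supp\mu_0)\cap J^-(\supp\mu_1)$. Glue the couplings which Lemma \ref{lem:glue}(ii) provides for $(\mu_0,\nu_t)$ and $(\nu_t,\mu_1)$, and integrate \eqref{eq:conc} with $a=t\lambda$ and $b=(1-t)\lambda$. The right side has integral at least $u(1)$, and by \eqref{eq:dual} the left side has integral at most $u(1)$. Hence almost every triple $(x,z,y)$ has $(x,y)\in S$ and gives equality in \eqref{eq:conc}. By (L2), $z=\gamma_t$ for some $\gamma\in\Gamma$ starting at $x$. So $z=F_t(x)$ almost surely, and $\nu_t=\mu_t$.
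\end{proof}

\section{Curvature bounds and convexity of the entropy}\label{sec:Ric}

\subsection{From Ricci lower bounds to entropic convexity}

We begin with the standard Jacobi field computation, cf.\ \cite{CMS,McCann}. Let $A_t$ be an invertible matrix of Jacobi fields along a geodesic $\gamma$, written in a parallel frame. Put $B:=A'A^{-1}$, $W:=V\circ\gamma$ and $h:=W-\log|\det A|+\text{const}$. The Jacobi equation reads $B'+B^2+R(\cdot,\dot\gamma)\dot\gamma=0$, and $(\log|\det A|)'=\Tr B$. Therefore
\begin{equation}\label{eq:ricc}
h'=W'-\Tr B,\qquad h''=\Tr B^2+(\Ric+\Hess V)(\dot\gamma,\dot\gamma).
\end{equation}

\begin{Theorem}[Entropy along a monotone transport]\label{thm:ent}
In the setting of Proposition \ref{prop:dens}, let $e(t):=E_V(\mu_t)$. Suppose that $\Ric^{(N,V)}(v,v)\geq Kg(v,v)$ for all timelike $v$, that $V$ is bounded on the union of the curves in $\Gamma$, and that $K\ell^2$ is bounded below on $S$. Then one of the following holds.
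\begin{enumerate}[label=(\alph*)]
\item The function $e:[0,1]\to(-\infty,\infty]$ is continuous and semiconvex. On $(0,1)$ it is finite and $C^1$, and $e''-\frac1N(e')^2\geq\int K\ell^2\,d\pi$ in the sense of distributions.
\item $e=+\infty$ on $[0,1]$.
\item $e=-\infty$ on $(0,1)$.
\end{enumerate}
In each case, $e$ is $(\kappa,N)$-convex for every real $\kappa\leq\int K\ell^2\,d\pi$.
\end{Theorem}

\begin{proof}
For $z\in Z_*$ let $h(t)=h_z(t):=-\log J_t(z)$ and $\gamma:=\gamma^z$. The function $h$ is continuous on $[0,1]$ and vanishes at $\frac12$. On $(0,1)$, Proposition \ref{prop:sym} and \eqref{eq:ricc} give
\begin{equation}\label{eq:pt}
h''\geq\frac{(h'-W')^2}n+\frac{(W')^2}{N-n}+K|\dot\gamma|^2\geq\frac{(h')^2}N+K|\dot\gamma|^2 .
\end{equation}
The term $(W')^2/(N-n)$ is omitted if $N\in\{n,\infty\}$, and the second inequality is Cauchy--Schwarz.

To integrate in $z$ we need a uniform bound on $h'$. We use an integrating factor familiar from weighted comparison geometry, see e.g.\ \cite{Wylie}. Choose $\Lambda\geq0$ with $K\ell^2\geq-\Lambda$ on $S$. By \eqref{eq:pt}, $h''+\frac2nW'h'\geq\frac1n(h')^2-\Lambda$. Since $W$ is bounded, $y:=e^{2W/n}h'$ satisfies
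\[
y'\geq\alpha y^2-\beta\qquad\text{on }(0,1),
\]
with $\alpha,\beta>0$ independent of $z$. If $y(t)>\sqrt{2\beta/\alpha}$, then $y$ increases on $[t,1)$ and $(1/y)'\leq-\alpha/2$ there, so $y(t)\leq2/(\alpha(1-t))$. In the same way, $y(t)<-\sqrt{2\beta/\alpha}$ implies $y(t)\geq-2/(\alpha t)$. Hence
\begin{equation}\label{eq:bound}
|h_z'(t)|\leq\frac{C}{t(1-t)}\qquad\text{for all }z\in Z_*,\ t\in(0,1).
\end{equation}
Moreover, $h_z+\Lambda t^2/2$ is convex on $[0,1]$. Its tangent line at $\frac12$ shows that $h_z$ is bounded below on $[0,1]$, uniformly in $z$.

Set $H(t):=\int h_z(t)\,d\mu_{1/2}(z)\in(-\infty,\infty]$. By \eqref{eq:bound}, $H$ is finite and $C^1$ on $(0,1)$, with $H'=\int h_z'\,d\mu_{1/2}$. The function $H+\Lambda t^2/2$ is convex on $[0,1]$, and lower semicontinuous by Fatou's lemma, so it is continuous up to the endpoints. For $0\leq\chi\in C_c^\infty((0,1))$, Fubini's theorem, \eqref{eq:pt} and Jensen's inequality yield
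\[
\int H\chi''\,dt=\iint h_z''\,\chi\,dt\,d\mu_{1/2}\geq\int\Big(\frac{(H')^2}N+\int K\ell^2\,d\pi\Big)\chi\,dt .
\]
Thus $H$ has all the properties listed in (a).

Finally, $\log\rho_t\circ T_t=\log\rho_{1/2}+h_z(t)$ on $Z_*$ by \eqref{eq:MA}, and $\mu_t=(T_t)_\#\mu_{1/2}$. Suppose that the negative part of $\log\rho_{1/2}$ is not $\mu_{1/2}$-integrable. Then (c) holds, because $h_z(t)$ is bounded in $z$ for each $t\in(0,1)$. Otherwise $e=e(\frac12)+H$ on $[0,1]$, which gives (a) if $e(\frac12)$ is finite and (b) if it is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Proposition \ref{prop:unique} gives the unique optimal coupling and $u$-geodesic, together with a compact $u_\lambda$-monotone set $S$. All curves in $\Gamma$ lie in the compact set $J^+(\supp\mu_0)\cap J^-(\supp\mu_1)$. So Theorem \ref{thm:ent} applies. As this set has finite $\m$-measure and $r\log r\geq-1$, we have $e>-\infty$. If $K\geq0$, then $K\|\ell\|^2_{L^2(\pi)}\geq K\lambda^2$ by Proposition \ref{prop:exist}.
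\end{proof}

\subsection{Dropping \texorpdfstring{$u$}{u}-separation}

Theorem \ref{thm:ent} does not require compact supports, so no further approximation is needed.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Proposition \ref{prop:exist}, $\pi$ is concentrated on a $u_\lambda$-monotone set, the associated curve $(\mu_t)$ is a $u$-geodesic, and $K\lambda^2\leq\int K\ell^2\,d\pi$. Since $V$ is bounded and $K\geq0$, Theorem \ref{thm:ent} applies.
\end{proof}

\subsection{From entropic convexity to Ricci lower bounds}

As in \cite{vRS,McCann,OS}, we transport a small measure by means of a potential with prescribed second-order jet. In the Orlicz problem, the parameter $\lambda$ in the cost must in addition equal $\ell_u(\mu_0,\mu_1)$ exactly. We arrange this by the choice of $\mu_0$. In this subsection $P$ and $G$ refer to $u$ itself.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
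We may assume that $v$ is future-directed with $|v|=1$. Choose $U\ni\bar x$ as in (L3), inside the given neighbourhood. Let $b:=dV(v)$ and
\[
q(a):=na^2+(\Ric+\Hess V)(v,v)-\tfrac1N(b-na)^2 .
\]
Then $q(a)=\Ric^{(N,V)}(v,v)$ at $a=-b/(N-n)$ if $n<N<\infty$, and at $a=0$ otherwise. By continuity we can fix $a\neq0$ with $q(a)<K$.

\emph{Step 1: the flow.} Take a smooth function $f$ with $df(\bar x)=P(v)$ and $\Hess f(\bar x)=-aG_v$. Near $\bar x$, the vector field $X:=P^{-1}(df)$ is $C^1$ and future timelike. It satisfies $X(\bar x)=v$ and, by \eqref{eq:dP}, $\nabla X(\bar x)=a\,\Id$. For small $\lambda_0>0$ and a small neighbourhood $U_0$ of $\bar x$, the maps $\Phi_t:=\exp(tX)$ with $0\leq t\leq\lambda_0$ are $C^1$-embeddings of $U_0$ into $U$.

Let $e^{-h_x(t)}$ be the Jacobian of $\Phi_t$ at $x$ relative to $\m$. The functions $h_x(t)$, $h_x'(t)$ and $h_x''(t)$ are jointly continuous, and \eqref{eq:ricc} gives
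\[
h_{\bar x}'(0)=b-na,\qquad h_{\bar x}''(0)=na^2+(\Ric+\Hess V)(v,v).
\]
If $\mu$ has finite entropy and compact support in $U_0$, a change of variables shows that
\[
E(t):=E_V((\Phi_t)_\#\mu)=E_V(\mu)+\int h_x(t)\,d\mu(x).
\]
So $E'$ and $E''$ are averages of $h_x'$ and $h_x''$. Since $q(a)<K$, we can shrink $\lambda_0$ and $U_0$ so that, for every such $\mu$,
\begin{equation}\label{eq:fail}
E\in C^2([0,\lambda_0])\qquad\text{and}\qquad E''-\tfrac1N(E')^2<K\ \text{ on }[0,\lambda_0].
\end{equation}

\emph{Step 2: the potentials.} For small $\lambda\in(0,\lambda_0]$ put $\bar y:=\Phi_\lambda(\bar x)$ and
\[
Y_y(x):=\exp_x^{-1}y,\qquad\Psi_y(x):=f(x)+\lambda\,u_\lambda(\ell(x,y)).
\]
By (L3) and the first variation of length, $\Psi_y(x)$ is jointly $C^2$ near $(\bar x,\bar y)$, and $d\Psi_y=P(X)-P(Y_y/\lambda)$. In particular, each $x$ near $\bar x$ is a critical point of $\Psi_{\Phi_\lambda(x)}$. By \eqref{eq:dP},
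\[
\Hess\Psi_{\bar y}(\bar x)=-\lambda^{-1}\,G_v\big((\lambda a\,\Id-\nabla Y_{\bar y}(\bar x))\,\cdot\,,\,\cdot\,\big).
\]
As $\lambda\downarrow0$ we have $\nabla Y_{\bar y}(\bar x)\to-\Id$, so we can fix $\lambda$ for which this form is negative definite. At a critical point it agrees with the Hessian in coordinates. Hence there is a closed coordinate ball $D\subseteq U_0$ about $\bar x$ such that $D\times\Phi_\lambda(D)\subseteq\{\ell>0\}$ and $\Psi_y$ is concave on $D$ for all $y\in\Phi_\lambda(D)$. For $x\in D$, the critical point $x$ then maximises $\Psi_{\Phi_\lambda(x)}$ over $D$. The continuous functions
\[
\varphi:=-f/\lambda,\qquad\psi(y):=\lambda^{-1}\max_D\Psi_y
\]
therefore satisfy $u_\lambda\circ\ell\leq\varphi\oplus\psi$ on $D\times\Phi_\lambda(D)$, with equality on the graph of $\Phi_\lambda$.

\emph{Step 3: the measures.} At $\bar x$ we have $|X|=1$, and the derivative of $|X|$ in the direction $v$ is $a\neq0$. So $D$ contains a ball on which $|X|>1$ and a ball on which $|X|<1$. A suitable convex combination $\mu_0$ of the normalised restrictions of $\m$ to these balls satisfies $\int u(|X|)\,d\mu_0=u(1)$. Let $\mu_1:=(\Phi_\lambda)_\#\mu_0\in\mathcal P^{ac}_c(M)$. Since $\ell(x,\Phi_\lambda(x))=\lambda|X(x)|$, we obtain
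\[
\int\varphi\,d\mu_0+\int\psi\,d\mu_1=\int u(|X|)\,d\mu_0=u(1).
\]
Thus \eqref{eq:sep} holds with $\pi=(\mathrm{id}\times\Phi_\lambda)_\#\mu_0$, and the curves $s\mapsto\Phi_{s\lambda}(x)$, $x\in\supp\mu_0$, belong to $\Gamma$. By Proposition \ref{prop:unique}, $\ell_u(\mu_0,\mu_1)=\lambda$ and the unique $u$-geodesic is $\mu_s=(\Phi_{s\lambda})_\#\mu_0$. Hence $e(s)=E(\lambda s)$, and \eqref{eq:fail} gives $e''-\frac1N(e')^2<K\lambda^2$ on $[0,1]$.
\end{proof}

\section{Outlook}

The switching inequality uses only the $C^2$ regularity of the Lagrangian near a compact family of action-maximising curves. Strict concavity enters when momenta are converted into velocities, and when self-adjointness is converted into real eigenvalues. It seems worthwhile to try the same argument on Finsler spacetimes and for other Lagrangians with a conical domain. The linear case $u(r)=r$ is not covered, since $G_v$ then degenerates in the direction of $v$.

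\end{document}
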